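\documentclass[12pt, letterpaper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
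\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Ulrich bundles on intersections of two quadrics: a short proof]{Ulrich bundles on intersections of two quadrics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Lee and Moon found the ranks of the indecomposable Ulrich bundles on a smooth intersection of two quadrics, settling a conjecture of Eisenbud and Schreyer, and embedded the moduli stacks of Ulrich bundles into moduli stacks of bundles on curves. We give a short, self-contained proof of both of their main theorems. A Clifford module is read off directly from the linear resolution of an Ulrich bundle, and every admissible rank is reached by deforming a sum of line bundles along a cycle of extension classes. The proof works in every characteristic other than two.
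\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vector bundle \(\cE\) on a smooth projective variety \(X\subset\PP V\) is called \textbf{Ulrich} when none of the twists \(\cE(-1),\dots,\cE(-\dim X)\) has any cohomology. Such bundles entered algebraic geometry through the work of Eisenbud and Schreyer on Chow forms \cite{ES03}. They need not exist \cite{Ang26}, but they do exist on complete intersections \cite{HUB91}. There one asks for their ranks, the least of which is the \textbf{Ulrich complexity} \(uc(X)\), and for their moduli. Recent divisibility constraints on the ranks can be found in \cite{DRV26, LT26}. For two quadrics, Jung, Lee and Moon \cite{JLM26} determined all the ranks. This paper reaches their theorems by a much shorter route.

\subsection{Intersection of two quadrics}

The starting point is the following prediction.

\begin{conjecture}[{\cite[Conjecture~1.2]{ES25}}]\label{conj:ES}
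Let \(g\ge1\) and \(r\ge2\). A smooth complete intersection of two quadrics in \(\PP^{2g+1}\) carries an indecomposable Ulrich bundle of rank \(r2^{g-2}\) exactly when \(rg\) is even.
\end{conjecture}

Write \(\cU_\rho(X)\) for the moduli stack of Ulrich bundles of rank \(\rho\) on \(X\). These bundles are automatically semistable \cite[Theorem~2.9]{CH12}. Write \(\cM_{\cC}(r,d)\) for the moduli stack of semistable bundles of rank \(r\) and degree \(d\) on a curve or stacky curve \(\cC\). We prove the two main theorems of \cite{JLM26}. The first concerns even-dimensional quadrics.

\begin{theoremletter}\label{thm:even}
Let \(g\ge2\), let \(X\subset\PP^{2g+1}\) be a smooth complete intersection of two quadrics, and let \(C\) be the hyperelliptic curve of genus \(g\) branched over the singular members of the pencil.
\begin{enumerate}
\item The ranks of the indecomposable Ulrich bundles on \(X\) are exactly the numbers \(r2^{g-2}\), where \(r\ge2\) is an integer and \(rg\) is even. Thus \(uc(X)=2^{g-1}\).
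\item For each such \(r\), the stack \(\cU_{r2^{g-2}}(X)\) is isomorphic to an open substack of \(\cM_C(r,r(g-2)/2)\).
\end{enumerate}
\end{theoremletter}

Part (1) contains Conjecture~\ref{conj:ES} for \(g\ge2\). The case \(g=1\) is a classical statement about elliptic curves. For odd-dimensional quadrics, an orbifold takes the place of \(C\).

\begin{theoremletter}\label{thm:odd}
Let \(g\ge2\), let \(X\subset\PP^{2g}\) be a smooth complete intersection of two quadrics, and let \(\PP^1_{2g+1}\) be the square root stack of the pencil along its \(2g+1\) singular members.
\begin{enumerate}
\item The ranks of the indecomposable Ulrich bundles on \(X\) are exactly the numbers \(r2^{g-3}\), where \(r\ge2\) is an integer and \(r(g+1)\) is even. Thus \(uc(X)=2^{g-2}\).
\item For each such \(r\), the stack \(\cU_{r2^{g-3}}(X)\) has more than one connected component and is isomorphic to an open substack of \(\cM_{\PP^1_{2g+1}}(r,r(g-3)/4)\).
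\end{enumerate}
\end{theoremletter}

\subsection{Known results}

Cho, Kim and Lee treated threefolds in \(\PP^5\) \cite{CKL21}. In the setting of Theorem~\ref{thm:even}, Eisenbud and Schreyer \cite{ES25} used Koszul duality and Tate resolutions to match Ulrich bundles with the bundles \(\cF\) on \(C\) such that \(\rH^\bullet(\cF\otimes\cR)=0\), for one fixed bundle \(\cR\). They showed that the conditions on \(r\) are necessary, and they constructed Ulrich bundles with \(r=2\) in both settings. The main remaining difficulty was odd \(r\).

The only earlier proof of Theorems~\ref{thm:even} and~\ref{thm:odd} that we know is the one in \cite{JLM26}, in characteristic zero. It passes to the curve by means of relative spinor bundles and homological projective duality. It then computes a parabolic structure on \(\cR\) from a Koszul--Tate resolution, and settles \(r=3\) by a long elimination in a block matrix.

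\subsection{Outline of proof}

We keep the overall plan of \cite{JLM26}: pass to the curve, construct bundles on \(\PP^1_{2g+1}\), and obtain the other parity by a hyperplane section. The three technical steps just listed are replaced as follows.

In \S\ref{sec:Raynaud} we define \(\cR\) by a cyclic module over the Clifford algebra of the pencil. This module has a monomial basis in any set of coordinates of the right size, so no change of basis ever has to be computed.

In \S\ref{sec:reduction} we pass to the curve without derived categories. The linear resolution of an Ulrich bundle has three terms. Its differential, together with null-homotopies for the two quadrics, is a Clifford module with generators in three consecutive degrees. This gives an equivalence of categories over any base, and hence the statements on moduli.

The main new idea is in \S\ref{sec:existence}. We choose line bundles \(\cN_j\) on \(\PP^1_{2g+1}\), indexed by \(j\in\ZZ/r\ZZ\), and classes in \(\Ext^1(\cN_{j-1},\cN_j)\) for which the induced maps
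\[\rH^0(\cN_{j-1}\otimes\cR)\longrightarrow\rH^1(\cN_j\otimes\cR)\]
are injective. Each condition involves only two line bundles, and is checked by counting the zeros of a binary form. Now deform \(\bigoplus\cN_j\) along all these classes at once. The \(r\) maps have different targets, so no section survives to first order. An odd cycle is no harder than an even one, and the separate computation for \(r=3\) disappears.

Several ingredients are borrowed. The use of Clifford modules and homotopies goes back to \cite{BEH87, Eis80}, and modules attached to an isotropic subspace appear in \cite{Add11, ES25}. Proposition~\ref{prop:Morita} is a form of results in \cite[\S3]{Kuz08} and \cite[\S4]{ES25}. In \S\ref{sec:conditional}, the exclusion of \(r=1\) follows \cite{ES25} and \cite[\S10.1]{JLM26}, and the use of iterated extensions follows \cite[\S7.2]{JLM26}. Lemma~\ref{lem:pair} is a variant of the rank-two computation in \cite[\S10.2]{JLM26}. Killing cohomology by a first-order deformation is a standard device \cite{GL87}, and Ulrich bundles have been obtained by deforming other sheaves before, for instance in \cite{CFK23}. We prove everything we need from these sources.

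The ground field \(k\) is algebraically closed of characteristic different from two, and \(g\ge2\).

\section{Preliminaries}\label{sec:preliminary}

Let \(V\) have dimension \(N\in\{2g+1,2g+2\}\), and let \(X\subset\PP V\) be a smooth complete intersection of two quadrics. Such a pencil can be diagonalized \cite[Proposition~2.1]{Rei72}: there is a basis \(e_1,\dots,e_N\) of \(V\), with coordinates \(x_1,\dots,x_N\), in which \(X\) is defined by
\[q_0=\sum x_i^2,\qquad q_\infty=\sum\lambda_ix_i^2,\qquad \lambda_i\ne\lambda_j\text{ for }i\ne j.\]
Conversely, such equations always define a smooth variety. The letter \(S\) denotes a finitely generated \(k\)-algebra, and a subscript \(S\) denotes base change.

\subsection{Ulrich bundles}

A \textbf{family of Ulrich bundles} over \(S\) is a vector bundle on \(X_S\) whose geometric fibers over \(\Spec S\) are Ulrich.

\begin{lemma}\label{lem:resolution}
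A family \(\cE\) of Ulrich bundles of rank \(\rho\) has a resolution on \(\PP V_S\) of the form
\begin{equation}\label{eqn:resolution}
0\to E_2\otimes\cO(-2)\xrightarrow{\partial}E_1\otimes\cO(-1)\xrightarrow{\partial}E_0\otimes\cO\to\cE\to0,
\end{equation}
where \(E_0,E_1,E_2\) are projective \(S\)-modules of ranks \(4\rho,8\rho,4\rho\).
\end{lemma}

\begin{proof}
Over a field this is the linear resolution of an Ulrich sheaf on a variety of codimension two and degree four \cite[\S2]{ES03}. In general, put \(\cK_0=\cE\), \(E_j=\rH^0(\cK_j(j))\) and \(\cK_{j+1}=\ker(E_j\otimes\cO(-j)\to\cK_j)\). Suppose that \(\cK_j\) is flat over \(S\) and that its fibers are the \(j\)-th syzygy sheaves of the fibers of \(\cE\). These are \(j\)-regular. By cohomology and base change, \(E_j\) is projective, its formation commutes with base change, and it generates \(\cK_j(j)\). So the supposition passes to \(\cK_{j+1}\), and \(\cK_3=0\).
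\end{proof}

\subsection{A common isotropic subspace}

We use a classical linear space on \(X\). Choose \(w_i\in k\) with \(w_i^{-2}=\prod_{j\ne i}(\lambda_i-\lambda_j)\), and set
\[U:=\Bigl\{\sum_i w_i\,\phi(\lambda_i)\,e_i : \phi\in k[\lambda],\ \deg\phi\le g-1\Bigr\}.\]
By Lagrange interpolation, \(\sum w_i^2\lambda_i^n=0\) for \(0\le n\le N-2\). Hence \(U\) is a \(g\)-dimensional subspace on which \(q_0\) and \(q_\infty\) vanish. A nonzero vector of \(U\) has at most \(g-1\) zero coordinates, so
\begin{equation}\label{eqn:complement}
V=\langle e_j:j\in J\rangle\oplus U\qquad\text{for every }J\subset\{1,\dots,N\}\text{ with }|J|=N-g.
\end{equation}

\subsection{The graded Clifford algebra and its curve}\label{ssec:Clifford}

Let \(T:=k[s,t]\) with \(\deg s=\deg t=2\), and put \(f_i:=s+\lambda_it\). The \textbf{Clifford algebra} \(\Cl\) of \(q:=sq_0+tq_\infty\) is the graded \(T\)-algebra generated by \(V\), in degree one, subject to \(v^2=q(v)\). Thus the \(e_i\) anticommute and \(e_i^2=f_i\). The ordered squarefree monomials in any basis of \(V\) form a \(T\)-basis of \(\Cl\).

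Let \(y\) be a scalar multiple of \(e_1\cdots e_N\) with \(y^2=f_1\cdots f_N\). It is central in
\[\Lambda:=\begin{cases}\Cl,&N=2g+1,\\ \Cl^{\ev},&N=2g+2.\end{cases}\]
The surface \(Z:=\Spec T[y]\setminus\{0\}\) is smooth, and is a double cover of \(\AA^2\setminus\{0\}=\Spec T\setminus\{0\}\). Define
\[\cC:=\begin{cases}[Z/\GG_m]=\PP^1_{2g+1},&N=2g+1,\\ \Proj T[y]=C,&N=2g+2,\end{cases}\]
and let \(\pi:\cC\to\PP^1\) be the projection. Sheaves on \(\cC\) come from graded \(T[y]\)-modules, taken in even degrees when \(N\) is even. The functor \(\pi_*\) keeps the even part and forgets \(y\). It is exact, preserves cohomology, and commutes with base change in \(S\).

\subsection{Root stack}\label{ssec:rootstack}

Let \(N=2g+1\). Locally over \(\PP^1\), the stack \(\cC\) is the quotient of an affine curve \(y^2=f_1\cdots f_N\) by \(y\mapsto-y\). The stacky point \(p_i\) over \(f_i=0\) is a Cartier divisor of degree \(1/2\) with local equation \(y\). The shift of grading gives a line bundle \(\cO_\cC(1)\), and \(\cO_\cC(2)\cong\cO_\cC(2p_i)\cong\pi^*\cO_{\PP^1}(1)\). The stabilizer of \(p_i\) acts by \(-1\) on the fibers of \(\cO_\cC(1)\) and \(\cO_\cC(p_i)\).

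For a vector bundle \(\cF\), let \(m_i(\cF)\) be the dimension of the \((-1)\)-eigenspace of its fiber at \(p_i\). These numbers are locally constant in families. The cokernel of the inclusion \(\pi^*\pi_*\cF\subset\cF\) is the sum of these eigenspaces, so Riemann--Roch on \(\PP^1\) gives
\begin{equation}\label{eqn:RR}
\chi(\cF)=\rank\cF+\deg\cF-\frac12\sum_{i=1}^N m_i(\cF).
\end{equation}
The same inclusion shows that every line bundle of degree \(n/2\) is isomorphic to some \(\cL_I(n)\), where
\[\cL_I:=\cO_\cC(|I|)\otimes\cO_\cC\Bigl(-\sum_{i\in I}p_i\Bigr),\qquad I\subset\{1,\dots,N\}.\]

\section{Raynaud bundle}\label{sec:Raynaud}

\begin{definition}\label{def:Raynaud}
The \textbf{Raynaud module} is the graded left \(\Cl\)-module \(R=R_U:=\Cl/\Cl\,U\). The \textbf{Raynaud bundle} \(\cR=\cR_U\) is the sheaf on \(\cC\) associated with \(R\) if \(N\) is odd, and with \(R^{\ev}\) if \(N\) is even. A coherent sheaf \(\cF\) on \(\cC\) is \textbf{orthogonal} if \(\rH^\bullet(\cC,\cF\otimes\cR)=0\).
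\end{definition}

\begin{lemma}\label{lem:basis}
The ordered squarefree monomials in a basis of any complement of \(U\) form a \(T\)-basis of \(R_U\). The same holds for every other \(g\)-dimensional common isotropic subspace in place of \(U\).
\end{lemma}

\begin{proof}
List a basis of the complement first and a basis of \(U\) last. Vectors of \(U\) anticommute and have square zero. So \(\Cl\,U\) is spanned over \(T\) by the ordered monomials that involve a vector of \(U\).
\end{proof}

A coherent sheaf on \(Z_S\) is locally free if and only if its direct image on \((\AA^2\setminus\{0\})_S\) is. Indeed, both conditions say that it is flat over \(S\) with maximal Cohen--Macaulay fibers. Hence \(\cR\) is a vector bundle of rank \(2^g\), and
\begin{equation}\label{eqn:pushR}
\pi_*\cR\cong\bigoplus_{d\ge0}\cO_{\PP^1}(-d)^{\oplus\binom{N-g}{2d}}.
\end{equation}
The bundle \eqref{eqn:pushR} has rank \(2^{N-g-1}\) and slope \(-(N-g)/4\). Therefore
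\begin{equation}\label{eqn:mu}
\chi(\cR)=-2^g\mu_0,\qquad\text{where }\ \mu_0:=\begin{cases}(g-3)/4,&N=2g+1,\\ (g-2)/2,&N=2g+2.\end{cases}
\end{equation}

\subsection{Morita equivalence}

A \textbf{Clifford bundle} over \(S\) is a \(\GG_m\)-equivariant vector bundle \(\cM\) on \((\AA^2\setminus\{0\})_S\) with a graded action of the \(T\)-algebra \(\Cl\). Its graded pieces are vector bundles \(\cM_n\) on \(\PP^1_S\), with \(\cM_{n+2}=\cM_n(1)\) and with maps \(e_i:\cM_n\to\cM_{n+1}\). A graded \(\Cl_S\)-module \(M\) that is finitely generated and projective over \(T_S\) defines a Clifford bundle, and is recovered from it by \(M_n=\rH^0(\cM_n)\).

\begin{proposition}\label{prop:Morita}
There is an equivalence \(\cF\mapsto\cM\) from vector bundles on \(\cC_S\) to Clifford bundles over \(S\), compatible with base change, such that \(\cM_0=\pi_*(\cF\otimes\cR)\).
\end{proposition}

\begin{proof}
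Near any point of \(\AA^2\setminus\{0\}\), there is an index \(i\) such that \(e_j\) is invertible for all \(j\ne i\). So \(\cM\mapsto\cM^{\ev}\) is an equivalence with inverse \(\Cl\otimes_{\Cl^{\ev}}-\), and for even \(N\) we replace \(\cM\) by \(\cM^{\ev}\). In either parity, the action of \(y\) now identifies Clifford bundles with vector bundles on \(\cC_S\) that are modules over the sheaf of algebras \(\widetilde\Lambda\) associated with \(\Lambda\).

Work locally, with \(i\) as above. For odd \(N\), consider the \(2g\) elements \(e_j\) with \(j\ne i\). For even \(N\), fix \(i'\ne i\) and consider the \(2g\) elements \(e_{i'}e_j\) with \(j\ne i,i'\). These elements anticommute, and their squares are invertible functions. They generate \(\Lambda\) over \(\cO_Z\), because the missing generator \(e_i\), or \(e_{i'}e_i\), is \(y\) times their product up to an invertible function. Since \(\Lambda\) has rank \(2^{2g}\) over \(\cO_Z\), it is locally the Clifford algebra of a nondegenerate form in \(2g\) variables. Its fibers are therefore matrix algebras of size \(2^g\).

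It follows that \(\widetilde\Lambda\to\cEnd(\cR)\) is injective on every fiber, and hence is an isomorphism. By Morita equivalence, \(\cF\mapsto\cF\otimes\cR\) identifies vector bundles on \(\cC_S\) with vector bundles that are \(\widetilde\Lambda\)-modules.
\end{proof}

\subsection{Sections and Euler characteristic}

\begin{lemma}\label{lem:vanishing}
Let \(N\) be odd. A section \(u\in R_n=\rH^0(\cR(n))\) vanishes at \(p_i\) if and only if \(u\in e_iR\). Moreover, \(\cL_I\otimes\cR\cong\cR\) for all \(I\), and \(m_i(\cR)=2^{g-1}\) for all \(i\).
\end{lemma}

\begin{proof}
Away from \(p_i\) the element \(e_i\) is invertible, and near \(p_i\) it is \(y\) times a unit of \(\Cl\). So multiplication by \(e_i\) is an isomorphism from \(\cR(-1)\) onto \(\cR(-p_i)\). This gives the first two claims. For \(j\ne i\), tensoring with \(\cL_{\{j\}}\) exchanges the two eigenspaces at \(p_i\), which gives the third.
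\end{proof}

\begin{corollary}\label{cor:slope}
A vector bundle \(\cF\) of rank \(r\) on \(\cC\) satisfies
\begin{equation}\label{eqn:chi}
\chi(\cF\otimes\cR)=2^g(\deg\cF-r\mu_0).
\end{equation}
If \(\cF\) is orthogonal, then it is semistable of degree \(r\mu_0\).
\end{corollary}

\begin{proof}
Riemann--Roch gives \(\chi(\cF\otimes\cR)=r\chi(\cR)+2^g\deg\cF\). For odd \(N\) this uses \eqref{eqn:RR} and \(m_i(\cF\otimes\cR)=r2^{g-1}=r\,m_i(\cR)\). Now \eqref{eqn:chi} follows from \eqref{eqn:mu}. If \(\cF\) is orthogonal, its slope is \(\mu_0\). A nonzero subbundle \(\cF'\) has \(\rH^0(\cF'\otimes\cR)=0\), so its slope is at most \(\mu_0\).
\end{proof}

\section{Reduction to curves}\label{sec:reduction}

We show that Ulrich bundles and orthogonal bundles are both described by the following modules.

\begin{definition}
A graded left \(\Cl_S\)-module is \textbf{short} if, as a graded \(T_S\)-module, it is isomorphic to \(T\otimes_k(E_0\oplus E_1\oplus E_2)\), where \(E_j\) is a finitely generated projective \(S\)-module placed in degree \(3-j\).
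\end{definition}

A \(T_S\)-linear operator of degree one on such a module sends \(E_j\) into \(E_{j-1}\oplus sE_{j+1}\oplus tE_{j+1}\), where \(E_{-1}=E_3=0\). So for any \(N\) such operators \(e_i\) we can write
\[\sum x_ie_i=\partial+h,\qquad h=sh_0+th_\infty.\]
Here \(\partial,h_0,h_\infty\) are linear in the \(x_i\) and do not involve \(s,t\). The map \(\partial\) lowers \(j\) by one, and \(h_0,h_\infty\) raise it by one. The Clifford relations say that \((\partial+h)^2=q\), that is,
\begin{equation}\label{eqn:relations}
\partial^2=0,\qquad \partial h+h\partial=q,\qquad h^2=0.
\end{equation}
In particular, a short module \(M\) gives a complex \((E_j\otimes\cO(-j),\partial)\) on \(\PP V_S\), which depends only on \(M/(s,t)M\). Let \(\cE(M)\) be the cokernel of its last map.

\begin{proposition}\label{prop:short}
The functor \(M\mapsto\cE(M)\) is an equivalence from short modules to families of Ulrich bundles over \(S\), compatible with base change. One has \(\rank E_1=8\rank\cE(M)\).
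\end{proposition}

\begin{proof}
Compatibility with base change is clear from the definition.

\textbf{Step 1.} \(\cE(M)\) is a family of Ulrich bundles.

By \eqref{eqn:relations}, \(q_0\) and \(q_\infty\) annihilate the homology of the complex. Restrict to a geometric fiber. The homology is supported in codimension two, so the first map is injective. Its cokernel has local projective dimension at most one, and thus has no associated point of codimension two or more. So the middle homology vanishes too, and we have a resolution \eqref{eqn:resolution}. By the Auslander--Buchsbaum formula, the resolved sheaf is locally free on \(X\). It is Ulrich, because \(\dim X=N-3\) and \(\cO_{\PP V}(-j)\) has no cohomology for \(1\le j\le N-1\).

By the local criterion of flatness, the complex over \(S\) is a resolution and \(\cE(M)\) is flat over \(S\). Hence \(\cE(M)\) is a vector bundle on \(X_S\). Linear resolutions are unique, so the rank formula follows from Lemma~\ref{lem:resolution}.

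\textbf{Step 2.} Every family \(\cE\) arises in this way.

Take twisted global sections of \eqref{eqn:resolution}. Line bundles on \(\PP V\) have no \(\rH^1\) or \(\rH^2\), so we get a projective resolution \(0\to K_2\to K_1\to K_0\) of \(\bigoplus_n\rH^0(\cE(n))\) over \(S[x_1,\dots,x_N]\). Multiplication by \(q_0\) and by \(q_\infty\) is null-homotopic on it. Choose homogeneous homotopies \(h_0\) and \(h_\infty\); for degree reasons they are linear in the \(x_i\). With \(h=sh_0+th_\infty\), the first two relations of \eqref{eqn:relations} hold. They imply \(\partial h^2=h^2\partial\), which vanishes on \(K_0\). Since \(\partial\) is injective on \(K_2\), we get \(h^2=0\). Thus \(\partial+h\) defines a short module \(M\) with \(\cE(M)=\cE\).

\textbf{Step 3.} The functor is fully faithful.

Let \(M,M'\) be short, and let \(K_\bullet,K'_\bullet\) be the associated projective resolutions. A \(T_S\)-linear map \(M\to M'\) of degree zero has the form \(\varphi+\theta\). Here \(\varphi(E_j)\subset E'_j\), while \(\theta\) sends \(E_0\) to \(sE'_2\oplus tE'_2\) and kills \(E_1\oplus E_2\). Since \(\theta h=h'\theta=0\), this map is \(\Cl\)-linear if and only if
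\[\varphi\partial=\partial'\varphi\qquad\text{and}\qquad\varphi h-h'\varphi=\partial'\theta-\theta\partial.\]
A morphism \(\cE(M)\to\cE(M')\) lifts to a chain map \(\varphi\), and the lift is unique because the resolutions are linear. We must show that the second equation then has exactly one solution \(\theta\).

Put \(\psi:=\varphi h-h'\varphi\). By \eqref{eqn:relations}, \(\partial'\psi=-\psi\partial\). On \(K_0\) this reads \(\partial'\psi=0\), so \(\psi|_{K_0}=\partial'\theta\) for a unique \(\theta\). This \(\theta\) does not involve the \(x_i\), since \(\psi\) and \(\partial'\) are both linear in them. On \(K_1\) we now have \(\partial'(\psi+\theta\partial)=0\), so \(\psi=-\theta\partial\) there. On \(K_2\) both sides of the equation vanish.
\end{proof}

\begin{lemma}\label{lem:acyclic}
A Clifford bundle \(\cM\) over \(S\) comes from a short module if and only if \(\cM_0\) has no cohomology on any geometric fiber of \(\PP^1_S\to\Spec S\).
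\end{lemma}

\begin{proof}
For a short module, \(\cM_0=E_1\otimes\cO(-1)\). Conversely, suppose that \(\cM_0\) has no cohomology on the fibers. Then it is fiberwise a sum of copies of \(\cO(-1)\), so \(\cM_0\cong E_1\otimes\cO(-1)\) with \(E_1\) projective.

On each fiber, \(e_1\) gives injections \(\cM_1(-1)\to\cM_0\to\cM_1\) with torsion cokernels. Hence \(\rH^0(\cM_1(-1))=\rH^1(\cM_1)=0\) there, and \(\cM_1\) is fiberwise a sum of copies of \(\cO\) and \(\cO(-1)\). By cohomology and base change, \(E_2:=\rH^0(\cM_1)\) is projective, and \(E_2\otimes\cO\) is a subbundle of \(\cM_1\) with quotient \(E_0\otimes\cO(-1)\) for a projective \(E_0\). This extension splits, as \(\rH^1(\PP^1_S,\cO(1))=0\). Thus \(\bigoplus_n\rH^0(\cM_n)\) is short.
\end{proof}

\begin{theorem}\label{thm:reduction}
The category of Ulrich bundles on \(X\) is equivalent to the category of orthogonal bundles on \(\cC\). Rank \(r\) on \(\cC\) corresponds to rank \(r2^{N-g-4}\) on \(X\). The equivalence extends to an open embedding
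\[\cU_{r2^{N-g-4}}(X)\hookrightarrow\cM_\cC(r,r\mu_0).\]
\end{theorem}

\begin{proof}
Propositions~\ref{prop:Morita} and~\ref{prop:short} and Lemma~\ref{lem:acyclic} identify families of Ulrich bundles over \(S\) with fiberwise orthogonal bundles on \(\cC_S\), compatibly with base change. By \eqref{eqn:pushR}, the ranks satisfy
\[8\rank\cE=\rank\cM_0=r2^{N-g-1}.\]
Orthogonality is an open condition by semicontinuity. By Corollary~\ref{cor:slope}, it therefore defines an open substack of \(\cM_\cC(r,r\mu_0)\). This substack and \(\cU_{r2^{N-g-4}}(X)\) are locally of finite type over \(k\) and agree on finitely generated \(k\)-algebras, so they are isomorphic.
\end{proof}

\section{Conditional existence of Ulrich bundles}\label{sec:conditional}

Call \(r\) \textbf{admissible} if it satisfies the conditions in part (1) of Theorem~\ref{thm:even} when \(N\) is even, or of Theorem~\ref{thm:odd} when \(N\) is odd. This section deduces both theorems from the following statement, whose proof occupies \S\ref{sec:existence}.

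\begin{theorem}\label{thm:existence}
Let \(N=2g+1\) and let \(r\) be admissible. Then \(\cC\) carries two orthogonal bundles of rank \(r\) with different vectors \((m_1,\dots,m_N)\).
\end{theorem}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:necessary}
The rank \(r\) of a nonzero orthogonal bundle is admissible.
\end{proposition}

\begin{proof}
The degree \(r\mu_0\) lies in \(\ZZ\) for even \(N\), and in \(\frac12\ZZ\) for odd \(N\). This is the parity condition. Since \(\mu_0>-\frac12\), an orthogonal line bundle would have nonnegative degree. So it suffices to show that \(\rH^0(\cL\otimes\cR)\ne0\) for every line bundle \(\cL\) with \(\deg\cL\ge0\).

If \(N\) is odd, then \(\cL\cong\cL_I(n)\) with \(n\ge0\), and \(\rH^0(\cL\otimes\cR)\cong R_n\ne0\) by Lemma~\ref{lem:vanishing}.

If \(N\) is even, we may assume that \(\deg\cL=0\). Let \(\Sigma\) be the projective variety of \(g\)-dimensional common isotropic subspaces \(U'\subset V\). It is nonempty, and it is cut out locally by \(g(g+1)\) equations in a Grassmannian of dimension \(g(g+2)\). So \(\dim\Sigma\ge g\). By Lemma~\ref{lem:basis}, the modules \(R_{U'}\) form a Clifford bundle over each affine open subset of \(\Sigma\). Proposition~\ref{prop:Morita} then gives a family of line bundles \(\cL_{U'}\) with \(\cR_{U'}\cong\cL_{U'}\otimes\cR\). They have degree zero because \(\chi(\cR_{U'})=\chi(\cR)\).

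The resulting morphism \(\Sigma\to\Pic^0(C)\) is injective. Indeed, \(\cL_{U'}\) determines \(R_{U'}\), and \(U'\) is the annihilator in \(V\) of \((R_{U'})_0\). Since \(\dim\Pic^0(C)=g\), the morphism is also surjective. Thus \(\cL\cong\cL_{U'}\) for some \(U'\), and \(\rH^0(\cL\otimes\cR)\cong(R_{U'})_0=k\).
\end{proof}

\subsection{Indecomposable bundles}

\begin{proposition}\label{prop:indecomposable}
If \(\cC\) has an orthogonal bundle of every admissible rank, then it has an indecomposable one of every admissible rank.
\end{proposition}

\begin{proof}
Orthogonal sheaves are closed under extensions. They also form an abelian subcategory of the coherent sheaves, by the usual argument for perpendicular categories \cite{GeL91}. Namely, the image of a map between orthogonal sheaves, tensored with \(\cR\), has no \(\rH^0\) because it is a subsheaf and no \(\rH^1\) because it is a quotient. So the image is orthogonal, and then so are the kernel and cokernel.

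An orthogonal sheaf is locally free. Otherwise its torsion, tensored with \(\cR\), would have a section; at a stacky point this uses that both eigenspaces of \(\cR\) are nonzero. So every object of this category has finite length. There is no object of rank one, so the objects of ranks two and three are simple.

We construct, in each admissible rank, an object with only one simple subobject. Such an object is indecomposable. For \(r\le3\) any object will do, so it is enough to pass from such an \(\cF\) of rank \(r\) to one of rank \(r+2\).

First we find an orthogonal \(\cG\) of rank two with \(\chi(\cG^*\otimes\cF)<0\). Start with any orthogonal \(\cG\) of rank two, so that \(\cG^*\otimes\cF\) has rank \(2r\) and degree zero. If \(N\) is even, then \(\chi(\cG^*\otimes\cF)=2r(1-g)<0\). If \(N\) is odd, consider the bundles \(\cG\otimes\cL_I\) with \(|I|\) even, which are orthogonal by Lemma~\ref{lem:vanishing}. Such a twist exchanges the eigenspaces at \(p_i\) exactly when \(i\in I\), which holds for half of these \(I\). So the average of \(m_i((\cG\otimes\cL_I)^*\otimes\cF)\) is \(r\). By \eqref{eqn:RR}, the average Euler characteristic is \(2r-Nr/2<0\), and we replace \(\cG\) by a suitable twist.

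Now \(\Ext^1(\cG,\cF)\ne0\), so there is a nonsplit extension \(0\to\cF\to\cF'\to\cG\to0\). A simple subobject of \(\cF'\) not contained in \(\cF\) would map isomorphically onto \(\cG\) and split it. Hence \(\cF'\) has only one simple subobject.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:even} and~\ref{thm:odd}}

Theorem~\ref{thm:reduction} gives both open embeddings. Together with Proposition~\ref{prop:necessary}, it shows that no ranks occur other than those listed.

For \(N=2g+1\), Theorem~\ref{thm:existence} and Proposition~\ref{prop:indecomposable} supply indecomposable orthogonal bundles of all admissible ranks. The corresponding Ulrich bundles are indecomposable. The moduli stack is disconnected because the locally constant function \((m_1,\dots,m_N)\) takes at least two values on it. This proves Theorem~\ref{thm:odd}.

For \(N=2g+2\), choose one more scalar \(\lambda_{2g+3}\), distinct from the others. This exhibits \(X\) as a hyperplane section of a smooth intersection of two quadrics \(X'\subset\PP^{2g+2}\). Let \(r\ge2\) with \(rg\) even. By Theorem~\ref{thm:odd} for \(g+1\), there is an Ulrich bundle \(\cE'\) of rank \(r2^{g-2}\) on \(X'\). The sequences
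\[0\to\cE'(-j-1)\to\cE'(-j)\to\cE'|_X(-j)\to0\]
show that \(\cE'|_X\) is Ulrich. So \(C\) has orthogonal bundles of all admissible ranks, and Proposition~\ref{prop:indecomposable} completes the proof of Theorem~\ref{thm:even}.\qed

\section{Existence of orthogonal bundles}\label{sec:existence}

In this section \(N=2g+1\), and all index sets are subsets of \(\{1,\dots,2g+1\}\).

\subsection{Two index sets}

\begin{lemma}\label{lem:pair}
Let \(A\) and \(B\) be disjoint, with \(|A|+|B|=g+1\). There are scalars \((c_b)_{b\in B}\) with the following property. If \(u,v\in R_{g-1}\) satisfy
\[u\in e_aR\quad\text{for all }a\in A,\qquad v-c_bu\in e_bR\quad\text{for all }b\in B,\]
then \(u=0\).
\end{lemma}

\begin{proof}
Put \(J:=A\sqcup B\). For \(I\subset J\), let \(\widehat e_I\) be the ordered product of the \(e_j\) with \(j\in J\setminus I\). By \eqref{eqn:complement} and Lemma~\ref{lem:basis}, the \(\widehat e_I\) form a \(T\)-basis of \(R\). Write \(u=\sum u_I\widehat e_I\) and \(v=\sum v_I\widehat e_I\). Since \(\deg\widehat e_I=g+1-|I|\), only sets of even size \(|I|=2m\ge2\) occur, and then \(u_I\) and \(v_I\) are binary forms of ordinary degree \(m-1\) in \(s,t\).

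For \(i\in J\), the \(T\)-module \(e_iR\) is spanned by the \(\widehat e_I\) with \(i\notin I\) and the \(f_i\widehat e_I\) with \(i\in I\). Write \(u_I(i)\) for the value of \(u_I\) at the zero \((-\lambda_i,1)\) of \(f_i\), and likewise for \(v_I\). The hypotheses split into one system for each \(I\):
\begin{equation}\label{eqn:system}
u_I(a)=0\quad(a\in I\cap A),\qquad v_I(b)=c_b\,u_I(b)\quad(b\in I\cap B).
\end{equation}
If \(|I\cap A|\ge m\), then \(u_I\) has \(m\) distinct zeros on \(\PP^1\), so \(u_I=0\) for any choice of the \(c_b\).

Otherwise \(|I\cap B|>m\). View \eqref{eqn:system} as \(2m\) linear equations in the \(2m\) coefficients of \(u_I\) and \(v_I\). We claim that its determinant is a nonzero polynomial in the \(c_b\). Set \(c_b=0\) for \(m\) elements of \(I\cap B\), and \(c_b=1\) for the rest. Then \(v_I\) has \(m\) zeros, so \(v_I=0\). Now \(u_I\) vanishes at the other \(m\) elements of \(I\), so \(u_I=0\). This proves the claim.

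Any \((c_b)\) at which these finitely many determinants are nonzero has the required property.
\end{proof}

\subsection{A cycle of index sets}

\begin{proposition}\label{prop:cycle}
Let \(r\ge2\), and let \((A_j)_{j\in\ZZ/r\ZZ}\) be index sets such that
\[A_{j-1}\cap A_j=\emptyset\qquad\text{and}\qquad|A_{j-1}|+|A_j|=g+1\qquad\text{for all }j.\]
Let \(n_i\) be the number of \(j\) with \(i\in A_j\). Then there is an orthogonal bundle \(\cF\) of rank \(r\) with \(m_i(\cF(1-g))=n_i\) for all \(i\).
\end{proposition}

\begin{proof}
Let \((c_{j,i})_{i\in A_j}\) be scalars given by Lemma~\ref{lem:pair} for the pair \((A,B)=(A_{j-1},A_j)\). For \(\varepsilon\in k\), let \(\cF_\varepsilon\subset\cO_\cC(g-1)^{\oplus r}\) be the sheaf of local sections \((z_j)\) such that
\[z_j-\varepsilon c_{j,i}z_{j-1}\ \text{ vanishes at }p_i\qquad\text{for all }j\text{ and all }i\in A_j.\]
The \(n_i\) conditions at \(p_i\) are independent, because \(i\in A_j\) implies \(i\notin A_{j-1}\). So near \(p_i\) we have \(\cF_\varepsilon(1-g)\cong\cO^{\oplus(r-n_i)}\oplus\cO(-p_i)^{\oplus n_i}\). This gives the stated values of \(m_i\). Since \(\sum n_i=\sum|A_j|=r(g+1)/2\), it also gives
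\[\deg\cF_\varepsilon=\frac{r(g-1)}2-\frac{r(g+1)}4=r\mu_0.\]
By \eqref{eqn:chi}, \(\chi(\cF_\varepsilon\otimes\cR)=0\). It remains to find \(\varepsilon\) with \(\rH^0(\cF_\varepsilon\otimes\cR)=0\).

By Lemma~\ref{lem:vanishing}, this space consists of the \((z_j)\in R_{g-1}^{\oplus r}\) satisfying
\[z_j-\varepsilon c_{j,i}z_{j-1}\in e_iR\qquad\text{for all }j\text{ and all }i\in A_j.\]
This is a finite linear system whose coefficients are polynomials in \(\varepsilon\). Suppose that it has a nonzero solution for every \(\varepsilon\in k\). Then it has one over the field \(k(\varepsilon)\). After rescaling, we get a polynomial solution \(z_j=u_j+\varepsilon v_j+\cdots\) in which some \(u_j\) is nonzero. The terms of order zero and one in \(\varepsilon\) give, for every \(j\),
\[u_{j-1}\in e_iR\quad(i\in A_{j-1}),\qquad v_j-c_{j,i}u_{j-1}\in e_iR\quad(i\in A_j).\]
By Lemma~\ref{lem:pair}, \(u_{j-1}=0\) for every \(j\). This is a contradiction.
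\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If \(r\) is even, choose disjoint sets \(A,B\) with \(|A|+|B|=g+1\), and use the cycle \(A,B,\dots,A,B\) of length \(r\). If \(r\) is odd, then \(g\) is odd and \(r\ge3\). Since \(3(g+1)/2<2g+1\), we can choose three disjoint sets \(A,B,D\) of size \((g+1)/2\), and we use the cycle \(A,B,\dots,A,B,D\). In both cases Proposition~\ref{prop:cycle} gives an orthogonal bundle of rank \(r\).

In both cases some index lies in none of the sets, so the vector \((n_i)\) is not constant. A suitable permutation of the indices therefore gives another cycle with a different vector \((n_i)\). The two resulting bundles have different vectors \((m_i)\).
\end{proof}

\end{document}
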